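# A short proof of the classification of postcritically finite Newton maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lodge, Mikulich and Schleicher classified postcritically finite Newton maps by abstract extended Newton graphs. We give a simpler proof. One elementary counting lemma, applied twice, shows that an irreducible Thurston obstruction must be a Levy cycle. Pulling the Newton graph back one extra time shows that such a cycle cannot cross the channel diagram. It would therefore belong to a polynomial, which is impossible.

## 1. Introduction

A Newton map is a rational map $g(z)=z-p(z)/p'(z)$ of degree at least 3, where $p$ is a polynomial. Postcritically finite (pcf) Newton maps were classified in degree three by Head [He] and Tan Lei [Ta], and in certain cases with one free critical value by Luo [Lu]. Drach, Mikulich, Rückert and Schleicher [DMRS] treated maps whose critical orbits all end at fixed points.

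The general result is due to Lodge, Mikulich and Schleicher [LMS2], building on [Mik, LMS1]. Theirs is the only proof I know. The following statement contains both of their main theorems. Definitions are in §2.

**Theorem.**

(a) *The marked branched cover defined by an abstract extended Newton graph $\Sigma$ is Thurston equivalent to a pcf Newton map $g_\Sigma$, unique up to affine conjugacy.*

(b) *Two such graphs are equivalent if and only if their marked covers are Thurston equivalent, and if and only if their Newton maps are affinely conjugate.*

(c) *The assignment $\Sigma\mapsto g_\Sigma$ is a bijection from equivalence classes of graphs to affine conjugacy classes of pcf Newton maps. Every extended Newton graph of $g_\Sigma$ is equivalent to $\Sigma$.*

What is new is the proof. It simplifies [LMS2] in three ways.

* For realization, [LMS2] uses the Pilgrim–Tan theorem on arcs intersecting obstructions, a construction of paths between Hubbard trees, and a comparison of Thurston matrices. Two short lemmas (Lemmas 4 and 5) replace all three.
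* The modification of Newton rays along grand orbits is not needed. One lifting computation handles the equivalence relation.
* We construct one map between the two sets and prove it injective, instead of checking well-definedness and injectivity in both directions.

Section 6 also proves in full a step that [LMS2] treats only briefly: a Thurston equivalence can be made to respect the graphs.

No result of [LMS2] is used. We quote three theorems, all of which [LMS2] also quotes: Thurston's theorem, Poirier's theorem, and the construction in [LMS1] of the graphs to which (c) refers.

## 2. Definitions and quoted results

### 2.1. Conventions

Homeomorphisms and branched covers preserve orientation, and isotopies fix marked points. A *face* of a graph in $S^2$ is a component of its complement. A graph is connected exactly when all its faces are discs. A *corner* is a sector between consecutive edges at a vertex.

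A *marked cover* $(f,X)$ is a branched cover of $S^2$ with a finite forward invariant set $X$ containing the critical values. A *Thurston equivalence* $(f_1,X_1)\to(f_2,X_2)$ is a pair of isotopic homeomorphisms $\phi_0,\phi_1:(S^2,X_1)\to(S^2,X_2)$ with $\phi_0f_1=f_2\phi_1$. By lifting isotopies, we may replace $\phi_0$ by any isotopic map. We also obtain a sequence of isotopic maps $\phi_n$ with $\phi_nf_1=f_2\phi_{n+1}$.

We use the Alexander trick and two standard facts [FM, §§1.2, 2.3, 3.6].

**(S1)** Two systems of pairwise non-isotopic arcs with disjoint interiors that are homotopic arc by arc are ambient isotopic.

**(S2)** Let $\Gamma$ be a connected graph with at least two vertices, all marked. Curves in a face of $\Gamma$ that are isotopic in the marked sphere are isotopic in that face. If a homeomorphism fixes $\Gamma$ pointwise and is isotopic to the identity, then it is so relative to $\Gamma$.

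### 2.2. The graphs

An *abstract extended Newton graph* [LMS2, §4] is a finite connected graph $\Sigma\subset S^2$ with vertex set $X$, together with a map $f:\Sigma\to\Sigma$ that is injective on edges and satisfies $f(X)\subset X$. It consists of a connected graph $\Gamma$, disjoint *trees* (possibly points) in the complement of $\Gamma$, and *rays*. The axioms we use are the following.

**(A1)** The map $f$ extends to a branched cover of degree $d\ge3$ that is injective on each face of $\Sigma$ and has all its critical points in $X$. The extension is also called $f$. By the Alexander trick, $(f,X)$ is unique up to Thurston equivalence.

**(A2)** The graph $\Gamma$ contains the *channel diagram* $\Delta$. Its vertices are a non-critical fixed point $\infty$ and $d$ fixed critical points, the *roots*. A root $v$ is joined to $\infty$ by $\deg_vf-1$ edges, pairwise non-isotopic, and each is mapped onto itself. We have $f(\Gamma)\subset\Gamma$, and $f^N(\Gamma)=\Delta$ for some $N$. The graph $\overline{\Gamma\setminus\Delta}$ is connected and meets $\Delta$ exactly in the roots.

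**(A3)** Different trees $H$ lie in different faces $U_H$ of $\Gamma$. Each tree $H$ is mapped into a tree $\sigma H\neq H$.

**(A4)** Each ray is an edge joining $\Gamma$ to a tree. It is mapped into the union of $\Gamma$ and one ray.

**(A5)** Let $H$ have period $m$ under $\sigma$, and let $U_H'$ be the component of $f^{-m}(U_H)$ containing $H$. Then $H$ is a point or an abstract Hubbard tree for the *return map* $f^m:U'_H\to U_H$. The latter means that $H$ contains the critical points of the return map and satisfies Poirier's degree, angle and expansion axioms [Po]. The local degrees and the action on corners are those of $f^m$.

The remaining axioms of [LMS2], such as periodicity of rays, play no role in the proof, apart from minimality. We spell that condition out. Let $C$ be the set of critical and postcritical points, and let $\Delta_n$ be the component of $f^{-n}(\Delta)$ containing $\Delta$.

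**(M1)** We have $\Gamma=\Delta_N$, with vertices the points that $f^N$ sends to vertices of $\Delta$. The level $N$ is the least one for which:

* $\Delta_N$ separates the trees;
* $\overline{\Delta_N\setminus\Delta}$ is connected;
* every critical point whose orbit meets $\Delta$ lies in $\Delta_N\cap f^{-(N-1)}(\Delta)$.

**(M2)** Every tree $H$ meets $C$ and is spanned by a prescribed set $Y_H$. Its other vertices are branch points. The prescribed sets form a forward invariant set made up of:

* the points of $C\setminus\Gamma$ and the critical points of the return maps;
* the cycles of each return map up to a specified length, its *cycle type*: for a return map of degree $k$, there are $k^i$ vertices fixed by $f^{mi}$, for each $i$ from 1 to the cycle type;
* specified full preimages of these sets in the faces $U_H$.

The cycle types and the preimages to be marked are a matter of convention. Any convention that depends only on the dynamics and local degrees on $C$, and on the partition of $C\setminus\Gamma$ into trees, will do. It must be the same one that is used to construct the graph of a Newton map. Some such normalization is necessary for (b), since otherwise one could mark an extra repelling cycle without changing the map. The proof of (a) uses neither (M1) nor (M2).

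Let $Y\subset X$ consist of the sets $Y_H$ and the vertices of $\Gamma$.

### 2.3. Equivalence of graphs

This is the relation of [LMS2, §5]. The *skeleton* $G$ is the union of $\Gamma$ and the trees. An *isomorphism of skeleta* is an isomorphism of embedded graphs that commutes with the action on vertices, edges and corners.

Mapping sectors to sectors represents such an isomorphism by homeomorphisms $a,b$ of $S^2$ with $af_1=f_2b$ near $G_1$. They are isotopic through maps taking $G_1$ onto $G_2$. Replacing $f_2$ by the equivalent cover $a^{-1}f_2b$, we may assume
$$G_1=G_2=G,\qquad f_1=f_2\ \text{ near } G.$$

Let $H$ be a tree that is not a point, and let $\tau_H$ be the Dehn twist in the annulus $U_H\setminus H$. By Lemma 1 below, both $f_j$ map $U_H$ properly onto the same disc $V_H$, with the same degree $d_H$. Take a ray $R_j$ of $\Sigma_j$ landing on $H$. Move it within $U_H\setminus f_j^{-1}(\sigma H)$ so that $R_1$ and $R_2$ coincide near both ends. Define integers $\ell_H,\ell_H'$ by
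$$R_2\simeq\tau_H^{\ell_H}R_1\ \text{ in } U_H\setminus H,\qquad f_2R_2\simeq\tau_{\sigma H}^{\ell'_H}f_1R_1\ \text{ in } V_H\setminus\sigma H .$$

The graphs are *equivalent* if, for some isomorphism of skeleta, the system
$$n_{\sigma H}=d_H\,(n_H-\ell_H)+\ell'_H\qquad(H\text{ not a point})\tag{1}$$
has an integer solution. Proposition 6 shows that the auxiliary choices do not matter.

### 2.4. The quoted theorems

A simple closed curve in $S^2\setminus X$ is *essential* if each side contains at least two marked points. Let $\Pi$ be a set of disjoint, pairwise non-isotopic essential curves. Draw an arrow $\gamma\to\delta$ for each component $\gamma'$ of $f^{-1}(\gamma)$ isotopic to $\delta\in\Pi$, and label it $1/\deg(f|\gamma')$.

Call $\Pi$ an *irreducible obstruction* if this directed graph is strongly connected and its matrix has spectral radius at least 1. Call $\Pi$ a *Levy cycle* if the directed graph is a single cycle with all labels 1.

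**Thurston's theorem** ([DH]; marked form [BCT]; irreducible form [ST]). *A marked cover with a fixed critical point and at least three marked points is equivalent to a marked rational map unless it has an irreducible obstruction. An equivalence between two such rational maps is isotopic to a Möbius conjugacy.*

**Poirier's theorem** [Po]. *Every abstract Hubbard tree is isomorphic, with its dynamics, local degrees and angles, to a Hubbard tree of a pcf polynomial. The latter is the regulated hull of a finite forward invariant set containing the critical points.*

**Construction** [LMS1, Theorem 1.2]. *Every pcf Newton map $g$ has an extended Newton graph. Each such graph is an abstract extended Newton graph whose extension is $g$.*

## 3. The faces of $\Gamma$

Put $\Gamma_n=f^{-n}(\Gamma)$.

**Lemma 1.** *The graphs $\Gamma_n$ and $f^{-1}(f(\Gamma))$ are connected.*

*Proof.* We first show that $f^{-1}(T)$ is a forest for each of the trees $T$. By (A3) and (A4), the set $\Sigma\setminus f^{-1}(T)$ is $\Sigma$ with some trees removed. It is connected, so it lies in one face $D_0$ of $f^{-1}(T)$. The trees do not separate the sphere, so every face of $\Sigma$ has a boundary point off the trees and therefore meets $D_0$.

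Any other face $D$ of $f^{-1}(T)$ would lie in a face $Q$ of $\Sigma$. Then $f(D)=S^2\setminus T\supset f(Q\cap D_0)$, contradicting injectivity on $Q$. So $f^{-1}(T)$ has only one face and is a forest.

Now let $\Lambda\supset f(\Gamma)$ be a connected graph disjoint from the trees. Let $V$ be a face of $\Lambda$, and let $V'$ be a component of $f^{-1}(V)$. Since $V'$ misses $\Gamma$, it meets at most one tree $H$. If it meets none, then $V'\to V$ is unbranched. Otherwise it is branched only over $\sigma H$, and a deformation retraction of $V$ onto $\sigma H$ lifts to one of $V'$ onto a component of the forest $f^{-1}(\sigma H)$.

In both cases $V'$ is a disc, so $f^{-1}(\Lambda)$ is connected. Apply this to $\Lambda=f(\Gamma),\Gamma,\Gamma_1,\dots$ ∎

Thus $f^n$ maps each face of $\Gamma_n$ onto a face of $\Gamma$ as a branched cover of discs. In particular, the iterated preimages of a disc or tree lying in a face of $\Gamma$ consist of discs or trees, respectively. Under (M1) we also get $f^{-1}(f(\Gamma))=\Gamma$, so each face of $\Gamma$ maps properly onto a face of $f(\Gamma)$.

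The next lemma is the familiar fact that a tree through the critical points determines a cover (compare [BFH]).

**Lemma 2.** *Let $F_j:U_j\to V$, $j=1,2$, be branched covers of discs, and let $T\subset V$ be a tree. Let $H_j\subset F_j^{-1}(T)$ be a tree containing all critical points of $F_j$. Then every germ of a homeomorphism $b:(U_1,H_1)\to(U_2,H_2)$ with $F_1=F_2b$ extends uniquely to a homeomorphism $U_1\to U_2$ satisfying the same equation.*

*Proof.* The graph $F_j^{-1}(T)$ is a deformation retract of $U_j$, so it is a tree. Each component of $F_j^{-1}(T)\setminus H_j$ is attached to $H_j$ at one point $x$ and contains no critical point. It therefore maps homeomorphically onto the component of $T\setminus\{F_j(x)\}$ into which its initial segment maps. So $b=F_2^{-1}F_1$ continues along these components to a neighbourhood of $F_1^{-1}(T)$.

What remains are two coverings of the annulus $V\setminus T$. An isomorphism between them over one end extends uniquely. ∎

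Let $H$ be a periodic tree that is not a point. Choose any homeomorphism $\iota:U_H\to U_H'$ that is the identity on a disc around $H$. Then $F_H=f^m\iota$ is a branched self-cover of the plane $U_H$.

**Corollary 3.** *There is a Thurston equivalence $h:U_H\to\mathbb C$ from $(F_H,X\cap H)$ to a marked polynomial $q$ that takes $H$ onto a Hubbard tree of $q$.*

*Proof.* Poirier's theorem gives $q$ and an isomorphism of trees. Represent it by a homeomorphism $h$ and a germ $h'$ with $hF_H=qh'$ near $H$. Lemma 2 extends $h'$ to $U_H$. Both maps induce the same isomorphism of trees, so they are isotopic by the Alexander trick. ∎

## 4. Realization

**Lemma 4.** *Let $K=\overline{\Gamma_1\setminus\Delta}$. Then $\Delta\setminus\{\text{roots}\}$ lies in one face $W$ of $K$. This face is a disc, and $W\cap X=\{\infty\}$.*

*Proof.* Near a point of $\Delta$ other than a root, $f$ is a local homeomorphism and $\Gamma$ coincides with $\Delta$. Hence $K$ meets $\Delta$ exactly in the roots, which gives the first claim. The graph $\Gamma_1$ is connected, and the roots are joined within $\overline{\Gamma\setminus\Delta}\subset K$. So $K$ is connected and $W$ is a disc.

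All vertices of $\Gamma$ except $\infty$ lie in $K$. Suppose that $W$ contains a tree $H$. The face $Q$ of $\Gamma_1$ containing $H$ is a component of $W\setminus\Delta$, so it borders an edge of $\Delta$. Since $f$ preserves this edge and each of its sides, $f(Q)$ is the face of $\Gamma$ containing $Q$. That face contains both $H$ and $\sigma H$, contrary to (A3). ∎

**Lemma 5.** *Let $\Pi$ be an irreducible obstruction. Suppose that $u:\Pi\to[0,\infty)$ is not identically zero and satisfies*
$$\sum_{\gamma\to\delta}u(\delta)\le u(\gamma)\quad\text{for all }\gamma\in\Pi,\tag{2}$$
*where the sum is over arrows. Then $u$ is constant and $\Pi$ is a Levy cycle.*

*Proof.* The function $u$ does not increase along arrows, so by strong connectivity it is a positive constant. By (2), only one arrow leaves each curve, so the directed graph is a cycle. Its spectral radius is the geometric mean of the labels. Hence all labels are 1. ∎

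The first use of this lemma below is the count underlying [PT]; see also [Pa]. The second is a form of the Berstein–Levy argument for polynomials [BFH].

**Proof of (a).** Suppose that $\Pi$ is an irreducible obstruction for $(f,X)$. Let $u(\gamma)$ be the least number of points in which a curve isotopic to $\gamma$ meets $\Delta$. Since $f$ is a bijection of $\Delta$, inequality (2) holds.

*Case 1: $u\not\equiv0$.* By Lemma 5, $u$ is constant and $\Pi$ is a Levy cycle. Take a representative $\gamma$ meeting $\Delta$ in exactly $u$ points, and pull it back $N+1$ times along the cycle.

The resulting curve $\gamma'$ maps homeomorphically onto $\gamma$. It therefore meets $f^{-(N+1)}(\Delta)\supset\Gamma_1$ in exactly $u$ points. At least $u$ of these lie on $\Delta$, so all of them do. Thus $\gamma'$ meets $\Delta$ and misses $K$, and so it lies in $W$. By Lemma 4 it is not essential, a contradiction.

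*Case 2: $u\equiv0$.* Each curve of $\Pi$ is isotopic to an $N$-fold preimage of a curve that misses $\Delta$. So it has a representative $\gamma$ that misses $\Gamma$ and bounds a disc $D_\gamma$ in a face of $\Gamma$.

Let $w(\gamma)$ be the number of periodic points of $X$ in $D_\gamma$. The preimage of $D_\gamma$ consists of disjoint discs missing $\Gamma$, and $f$ permutes the periodic points of $X$. So $w$ satisfies (2). Also $w>0$: the disc $D_\gamma$ meets $f^n(X)$ for every $n$, and $f^n(X)$ consists of periodic points for large $n$. By Lemma 5, $\Pi$ is a Levy cycle.

Each $D_\gamma$ contains at least two marked points, all on one tree. Following an arrow replaces that tree by a $\sigma$-preimage, so these trees are periodic. Let $H$ be one of them, of period $m$. Pulling its disc back $m$ times along the cycle gives a disc that meets $H$ and hence lies in $U'_H$.

The map $\iota$ does not change isotopy classes of curves. So (S2) and Corollary 3 give a curve in $\mathbb C$ that encloses at least two marked points and is isotopic to a degree one lift of itself under an iterate of $q$. This is impossible. If the curve encloses all the marked points, its lift has degree greater than one. Otherwise take its hyperbolic geodesic representative; by the Schwarz lemma, the lift is strictly shorter.

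Thurston's theorem now gives a rational map $g$ of degree $d$, unique up to Möbius conjugacy. Place the marked point $\infty$ at infinity. The $d+1$ fixed points of $g$ are then $\infty$ and $d$ critical points $\xi_i$, and all are simple. So $1/(z-g(z))$ vanishes at infinity, and its only poles are simple poles of residue 1 at the $\xi_i$. As in [He], it follows that
$$\frac1{z-g(z)}=\sum_i\frac1{z-\xi_i}=\frac{p'(z)}{p(z)},\qquad p(z)=\prod_i(z-\xi_i).$$
Thus $g$ is a Newton map. A Möbius conjugacy between Newton maps preserves the unique repelling fixed point $\infty$, so it is affine. ∎

## 5. The meaning of the linear system

**Proposition 6.** *For a given isomorphism of skeleta, (1) is solvable if and only if the isomorphism is induced by a Thurston equivalence $(\psi_0,\psi_1)$ with $\psi_0(G_1)=\psi_1(G_1)=G_2$. It makes no difference whether $X$ or only $Y$ is marked.*

*Proof.* Identify the skeleta as in §2.3, and put $S_n=\prod_H\tau_H^{n_H}$. A homeomorphism fixing $G$ pointwise is isotopic relative to $G$ to some $S_n$. Its isotopy class relative to $Y$ already determines $n$. This follows from (S2), because the boundary twist of a disc with at least two marked points has infinite order.

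An equivalence inducing the identity isomorphism can be isotoped so that $\psi_0=S_n$, and then $\psi_1$ fixes $G$ pointwise. So it suffices to show that $n$ solves (1) exactly when there is a homeomorphism $b$ with $S_nf_1=f_2b$ that is isotopic to $S_n$ relative to $G$. We examine each face $U$ of $\Gamma$.

If $U$ contains no tree, both $f_j|U$ are homeomorphisms, and $b=f_2^{-1}S_nf_1$ works. If $U$ contains a one-point tree $x$, both $f_j$ are coverings of punctured discs of the same degree, and there is a lift fixing $\partial U$ and $x$. These faces impose no condition.

Let $U=U_H$, where $H$ is not a point. By Lemma 2 there is a unique lift $b$ on $U$ that is the identity near $H$. The arc $b(R_1)$ has the same end on $H$ as $R_2$, and in $V_H\setminus\sigma H$ we have
$$f_2\,b(R_1)=S_nf_1R_1\simeq\tau_{\sigma H}^{\,t}\,f_2R_2,\qquad t=n_{\sigma H}-\ell'_H .$$
Over this annulus, $f_2|U$ is a covering of degree $d_H$. Hence $b$ fixes $\partial U$ exactly when $d_H$ divides $t$. In that case
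$$b(R_1)\simeq\tau_H^{t/d_H}R_2\simeq\tau_H^{\ell_H+t/d_H}R_1 .$$
So the condition on this face is $n_H=\ell_H+t/d_H$, which is (1). ∎

## 6. The Newton map determines the skeleton

Let $g$ be a pcf Newton map. On the immediate basin of a root, $g$ is conjugate to $z^k$ on the unit disc $\mathbb D$. The $k-1$ fixed internal rays land at a fixed point in the Julia set, necessarily $\infty$ (see [DMRS, §2]). Write $\Delta(g)$ for the graph formed by these rays over all roots, and define $\Delta_n(g)$ as before.

**Lemma 7.** *Mark $g$ by a set $Z\ni\infty$. Let $e$ be an arc from a root $\xi$ to $\infty$, with interior disjoint from $Z$, that is isotopic to one of its own lifts $e'$. Then $e$ is homotopic to a fixed internal ray.*

*Proof.* Let $\pi:\mathbb D\to\widehat{\mathbb C}\setminus Z$ be the universal cover. Lift the isotopy to one from $\tilde e$ to $\tilde e'$. Then $g^{-1}$ lifts to a holomorphic map $L:\mathbb D\to\mathbb D$ with $g\pi L=\pi$ and $L(\tilde e)=\tilde e'$.

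Let $B$ be the immediate basin of $\xi$ with $\xi$ removed. It misses $Z$, since its points have infinite orbits. Let $E$ be a small punctured linearizing disc at $\infty$. Let $\tilde B$ and $\tilde E$ be the components of their $\pi$-preimages that contain the two ends of $\tilde e$. They also contain the ends of $\tilde e'$, so $L$ maps each of them into itself.

In the logarithmic Böttcher coordinate, $\tilde B$ is the upper half-plane and $L(z)=(z+j)/k$ for an integer $j$. The invariant vertical line $\tilde r$ projects to a fixed ray $r$. Orbits on $\tilde r$ move toward the end at which $r$ lands at $\infty$.

Orbits in $\tilde E$ go into the cusp, so their hyperbolic distance from $\mathbb D\setminus\tilde E$ tends to infinity. By the Schwarz lemma, every orbit of $L$ therefore eventually stays in $\tilde E$. Since the tail of $r$ lies in $E$, the tail of $\tilde r$ lies in $\tilde E$. Thus $\tilde r$ and $\tilde e$ join the same two cusps. ∎

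**Proposition 8.** *If $\Sigma_1$ and $\Sigma_2$ are realized by the same Newton map $g$, then there is a Thurston equivalence $(f_1,Y_1)\to(f_2,Y_2)$ both of whose maps take $G_1$ onto $G_2$ and induce the same isomorphism of skeleta.*

*Proof.* In Steps 1 and 2, let $(\phi_n)$ be an equivalence from either marked cover $(f,X)$ to $g$.

*Step 1: the graph $\Gamma$.* By Lemma 7, $\phi_0$ sends each edge of $\Delta$ to an arc homotopic to a fixed ray. Different edges give different rays, and their numbers agree by (A2). By (S1) we may assume that $\phi_0(\Delta)=\Delta(g)$.

The graph $\Delta$ is the union of the edges of $f^{-n}(\Delta)$ at $\infty$, and likewise for $g$. So $\phi_n(\Delta)=\Delta(g)$ for all $n$, and hence
$$\phi_n(\Delta_i)=\Delta_i(g)\qquad(i\le n).$$
Two points of $C\setminus\Gamma$ lie on the same tree exactly when no $\Delta_i$ separates them. All conditions in (M1) can therefore be read from $g$. So $g$ determines $N$, and it determines the faces $\phi_n(U_H)$ for $n\ge N$.

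*Step 2: the set $Y$.* We claim that $g$ also determines $\phi_0(Y)$. The maps $\phi_n$ match critical points, their orbits, and full preimages. So only the cycles in (M2) need checking.

The $k^i$ marked fixed points of $f^{mi}$ in $H$ give $k^i$ fixed points of the $i$-th iterate of the corresponding return map of $g$. That iterate has degree $k^i$, so it has no other fixed points. Indeed, a proper holomorphic map $P:U'\to\mathbb D$ of degree $\kappa$, with $U'\subset\mathbb D$ and $P\ne\mathrm{id}$, has at most $\kappa$ fixed points. To see this, note that $P(z)-sz$ has exactly $\kappa$ zeros for $0<s<1$ by Rouché's theorem, and let $s\to1$.

Now compose the first equivalence with the inverse of the second, and discard the first $N$ terms. We get an equivalence $(\psi_n):(f_1,Y_1)\to(f_2,Y_2)$ in which every $\psi_n$ matches the two graphs $\Gamma$. The $\psi_n$ agree on the edges of $\Delta$, since these are pairwise non-isotopic. They therefore agree on all edges of the connected plane graph $\Gamma$.

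*Step 3: periodic trees.* Let $H_1,H_2$ be corresponding trees of period $m$ that are not points. Choose $\iota_1$ to be the identity on a disc around $H_1\cup\psi_m^{-1}(H_2)$, and put $\iota_2=\psi_m\iota_1\psi_m^{-1}$. Then
$$\psi_0F_{H_1}=F_{H_2}\psi_m .$$
By (S2), $\psi_0$ and $\psi_m$ are isotopic as maps $U_{H_1}\to U_{H_2}$. So they form a Thurston equivalence of these two covers, marked by $Y_{H_1}$ and $Y_{H_2}$.

Take $h_1,h_2$ from Corollary 3. Then $h_2\psi_0h_1^{-1}$ is an equivalence between marked polynomials. By Thurston's theorem it is isotopic to an affine conjugacy. That conjugacy matches the regulated hulls of the marked sets, which are $h_1(H_1)$ and $h_2(H_2)$.

After an isotopy with compact support in the face, we thus have $\psi_0(H_1)=H_2$. Do this for every periodic tree, and lift to obtain new maps $\psi_n$. They still match the graphs $\Gamma$.

*Step 4: all trees.* Take $n$ so large that $\sigma^n$ sends every tree to a periodic one. For any corresponding trees $H_1,H_2$, both $\psi_n(H_1)$ and $H_2$ lie in the forest $f_2^{-n}(\sigma^nH_2)$. Both are spanned by $Y_{H_2}$, so they are equal. The pair $(\psi_n,\psi_{n+1})$ is the required equivalence. ∎

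## 7. End of the proof

**Proof of (b).** Equivalent graphs have Thurston equivalent marked covers, by Proposition 6. Thurston equivalent covers have affinely conjugate Newton maps, by the uniqueness in (a). Graphs with affinely conjugate Newton maps are equivalent, by Propositions 8 and 6. ∎

**Proof of (c).** By (a) and (b), the assignment $\Sigma\mapsto g_\Sigma$ is well defined and injective on classes. Let $g$ be a pcf Newton map, and let $\Sigma'$ be any of its extended Newton graphs. Its extension is $g$, so $g_{\Sigma'}=g$. This proves surjectivity. If $g=g_\Sigma$, then (b) shows that $\Sigma'$ is equivalent to $\Sigma$, and that the two covers, marked by their vertex sets, are Thurston equivalent. ∎
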